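\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Hojman Symmetries and Exact Solvability of Polynomial Scalar-Tensor Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which couplings $F(\phi)$ and potentials $V(\phi)$ are selected by a Hojman symmetry of the full flat Friedmann system. The symmetry may be any closed-form function of the field and the velocities. For non-degenerate polynomial models we prove that $(F+3F'^2)^2$ must divide $FV'-2F'V$. When there is a Minkowski vacuum we obtain a necessary and sufficient condition. For $F=(1+\xi\phi^2)/2$, with $\xi$ neither minimal nor conformal, this condition fixes $\xi=1/[6(\kappa^2-1)]$, $\kappa=2,3,\dots$, and one polynomial deformation of $\lambda\phi^4$ for each $\kappa$. We give the general solution of these models. For every such non-minimal, non-conformal $\xi$, no potential of degree at most four is solvable by quadratures, except $V\propto F^2$. In particular, Higgs inflation is not.
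\end{abstract}

\maketitle

\section{Introduction}

A conserved quantity can reduce a cosmological model to quadratures, and demanding one is a common way to select the free functions of a theory. The Hojman theorem \cite{hojman} was used for this purpose by Capozziello and Roshan \cite{CR}. Paolella and Capozziello \cite{PC} carried their solutions to the Jordan frame for couplings $F\propto(k+\phi)^2$. Both works assume $\phi=\phi(a)$. It was later shown \cite{PL} that the equation obtained from this ansatz has Hojman charges for every potential, and that the solutions found are only particular ones. To select models, the symmetry must be imposed on the full system.

For the full system, Fr\'e, Sagnotti and Sorin listed integrable Einstein-frame potentials \cite{FSS}, and Kamenshchik et al.\ derived their induced-gravity and conformally coupled counterparts \cite{KPTVV}. Sokolov and Sorin characterized the potentials with an integral of degree at most three in the momenta \cite{SS}. Chiba and Houri classified a sector of conformal Killing vectors of the Eisenhart lift \cite{CH}. These classifications fix the form of the integral in advance. The solutions of \cite{Dim} contain a free function, from which the potential is reconstructed. Differential Galois obstructions were obtained in \cite{MPSS} for minimal and conformal coupling, but they leave cases undecided for a flat universe on the Friedmann constraint.

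Here we treat polynomial models on that constraint, with no bound on the degree of $F$, of $V$, or of the integral, which may also be transcendental. Under a non-degeneracy assumption we find all solvable models with a Minkowski vacuum. For $F=(1+\xi\phi^2)/2$ the symmetry fixes both $\xi$ and $V$. The Einstein-frame potential that survives is a known integrable one \cite{BC,FSS,KPTVV}. What we add is the proof that there is no other, and the discrete series of couplings for which it is polynomial in the Jordan frame.

In Sec.~\ref{hoj} we put the Hojman theorem in the form we need. In Sec.~\ref{st} we state and prove the general result. Section~\ref{quad} works out the quadratic coupling, and Sec.~\ref{concl} says what remains open.

\section{The Hojman theorem on the constraint surface}\label{hoj}

Hojman's charge is the divergence of a symmetry vector with respect to an invariant volume. With two configuration variables, the motion is generated by a vector field $D$ on a three-dimensional constraint surface. Suppose that there are a one-form $\Theta$ and a vector field $S$ with
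\begin{equation}\label{struct}
\Theta(D)=0,\qquad \iota_Dd\Theta=0,\qquad \iota_Sd\Theta=\Theta\neq0,\qquad [S,D]=0 .
\end{equation}
Then $\Theta$ and $S$ descend locally to the two-dimensional space of orbits, where $d\Theta$ is an area form. A \emph{symmetry vector} is a field $X$ with $[X,D]\propto D$. It descends too, so that
\begin{equation}
\mathcal L_Xd\Theta=Q\,d\Theta,\qquad DQ=0 .
\end{equation}
This is the Hojman theorem, with charge $Q$. We call $X$ \emph{trivial} if it is a constant multiple of $S$ modulo $D$. If $I$ is conserved, then $IS$ is a symmetry vector with charge $I+S(I)$, because
\begin{equation}\label{IS}
d(I\Theta)=\big(I+S(I)\big)\,d\Theta .
\end{equation}

\section{Polynomial scalar-tensor cosmology}\label{st}

Consider a flat Friedmann-Robertson-Walker universe with action
\begin{equation}
\mathcal A=\int d^4x\sqrt{-g}\left[F(\phi)R-\tfrac12(\nabla\phi)^2-V(\phi)\right].
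\end{equation}
Gravity is attractive for $F>0$, so our $F$ has the opposite sign to that of \cite{PC}. Put $K=F+3F'^2$. We assume throughout:
\begin{quote}
(H) $F$ and $V$ are real polynomials, $d=\deg F\ge2$, $K$ has $2d-2$ distinct complex roots, and $F^2$ does not divide $V$.
\end{quote}
It follows that $F$ has simple roots and is coprime to $K$.

The Einstein-frame scale factor is $\bar a=a\sqrt{2F}$, and the potential is $U/4$ with $U=V/F^2$. The canonical field is $\sqrt{2/3}\,\psi$, where
\begin{equation}
\alpha:=d\psi=\frac{3y}{2F}\,d\phi,\qquad y^2=\frac K3 .
\end{equation}
Let $\tau=3\ln\bar a$, $u=d\psi/d\tau$ and $\beta=dU/(2U)$. The Friedmann equations read $12\bar H^2=h:=U/(1-u^2)$ and $d\ln\bar H/d\tau=-u^2$. Equivalently,
\begin{equation}\label{abel}
\omega:=\tfrac12\,d\ln h+u\alpha=\frac{u\,du}{1-u^2}+u\alpha+\beta=0,\qquad u\,d\tau=\alpha .
\end{equation}
This is the usual reduction to an Abel equation \cite{YY}. The form $\omega$ is rational in the Jordan-frame variables $\phi$ and $s=u/y=\dot\phi/(2FH+F'\dot\phi)$. Direct substitution shows that \eqref{struct} holds for
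\begin{equation}
D=\partial_\tau+u\,\partial_\psi-(1-u^2)(u+\beta/\alpha)\,\partial_u,\qquad S=\partial_\tau,\qquad\Theta=e^\tau\sqrt h\,\omega .
\end{equation}

A function is \emph{Liouvillian} if it is built from rational functions by algebraic operations, exponentials and quadratures. A symmetry vector has \emph{closed form} if it is a sum of terms $e^{k\tau}X_k$, where $X_k$ has Liouvillian components depending on $(\phi,s)$. By Puiseux expansion, this covers any algebraic dependence on $a$. As in \cite{PC}, there is no explicit dependence on time. We call the model \emph{solvable} if $\omega=0$ has a non-constant Liouvillian first integral.

\begin{lemma}\label{L1}
The model is solvable if and only if it has a non-trivial closed-form symmetry vector. It is solvable whenever there is a non-constant conserved quantity $e^{k\tau}G(\phi,s)$ with $G$ Liouvillian.
\end{lemma}

\pf We start with the second claim. For $k=0$ it is the definition. For $k\ne0$, Eq.~\eqref{IS} with $I=e^{-\tau}G^{-1/k}$ shows that $G^{-1/k}\sqrt h\,\omega$ is closed. Its primitive is a first integral.

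Each term of a closed-form symmetry is itself a symmetry, so let $X=e^{k\tau}X_k$ be non-trivial. The function $\Theta(X)\propto e^{(k+1)\tau}$ is conserved, and we are done unless it is constant. If it is zero, then $X=IS$ modulo $D$, with $I$ conserved and non-constant. If it is a constant $c\ne0$, then $k=-1$ and $Q\propto e^{-\tau}$, so we are done unless $Q=0$. In that case $\iota_Xd\Theta$ is closed. Its primitive $-c\tau+G$ is conserved, and we exponentiate it.

Conversely, a first integral $\Phi$ gives the symmetry $\Phi S$, with charge $\Phi$. \epf

A \emph{vacuum} is a real point with $F>0$ and $U'=0$. It is \emph{Minkowski} if $U=0$. It is \emph{underdamped de Sitter} if $U_{\psi\psi}>U/2>0$, that is, if $m^2>9\bar H^2/4$.

\begin{theorem}\label{T1}
Assume (H).
\begin{enumerate}
\item[(i)] If the model is solvable, then $K^2$ divides $FV'-2F'V$.
\item[(ii)] A model with an underdamped de Sitter vacuum is not solvable.
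\item[(iii)] A model with a Minkowski vacuum is solvable if and only if $V=\lambda W^2$, where $\lambda$ is constant and $W\in\CC[\phi]$ satisfies
\begin{equation}\label{pell}
3(FW'-F'W)^2=K\,W\,(W+2F).
\end{equation}
\end{enumerate}
\end{theorem}

The proof has three steps. A solvable model has an integrating factor made of rational powers of algebraic solutions. A vacuum of the above kinds, or a root of $K$ where (i) fails, fixes one of the exponents. A degree count then fixes all the others. Restricting logarithmic forms to the orbits is an idea of Darboux and Jouanolou; see \cite{CLP} for its use in Liouvillian integration.

\subsection{Algebraic solutions}

Let $C$ be the compact Riemann surface $y^2=K/3$. Under $y\to-y$ the form $\alpha$ is odd and $\beta\ne0$ is even. The only zeros of $\alpha$ are double zeros at the roots of $K$, where $y$ is a local parameter. Its poles are simple. They lie over the roots of $F$, with residues $\pm3/2$, and at the two points at infinity.

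A \emph{branch} is an algebraic solution $u_i(\phi)\ne\pm1$ of $\omega=0$. By parity, no branch is constant. We write $\equiv$ for equality modulo $\omega$. With $u=\tanh\chi$, Eq.~\eqref{abel} becomes $d\chi\equiv-\alpha-\beta/u$. Hence
\begin{equation}\label{Pi}
\Pi_i:=\sqrt U\sinh(\chi-\chi_i)=\frac{\sqrt h\,(u-u_i)}{\sqrt{1-u_i^2}}
\qquad\text{obeys}\qquad d\ln\Pi_i\equiv\frac{\beta}{u\,u_i}.
\end{equation}
Give weights $\ell_i\in\CC$ to finitely many branches, equal whenever the functions $u_i/y$ are conjugate over $\CC(\phi)$. All other solutions have weight zero. Define
\begin{equation}\label{gamma}
\gamma[\ell]:=\beta\sum_i\frac{\ell_i}{u_i}=-\sum_i\ell_i\,(\alpha+d\chi_i).
\end{equation}
This is an odd meromorphic form on $C$, with at most simple poles. They can occur only at poles of $\alpha$ or $\beta$, since elsewhere a branch cannot meet the solutions $u=\pm1$.

We shall often use a \emph{uniqueness principle}. Let $x\,dv/dx=f(x,v)$, with $f$ holomorphic at $(0,v_0)$. If $\partial_vf(0,v_0)$ is not a positive rational, then at most one Puiseux solution tends to $v_0$. Indeed, that number would be the leading exponent of the difference of two solutions. Two applications follow, with $x$ a local parameter on $C$.

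(a) Let $U$ have a zero of order $m$ at a point where $\alpha$ is regular. Then $x\,du/dx=-m(1-u^2)/(2u)+O(x)$, so each branch tends to $1$, $-1$ or $\infty$. For $v=1/u$ we have $dv=(v^2-1)(\alpha+v\beta)$, so at most one branch tends to $\infty$.

(b) By (H), $U$ has a pole of order $e\in\{1,2\}$ at some root of $F$. Fix the point $p_*$ above it with $\res\alpha=3/2$. There
\[
x\,\frac{du}{dx}=-\frac{(1-u^2)(3u-e)}{2u}+O(x).
\]
The $u$-derivative of the right side is negative at $-1$ and at $e/3$, and no branch can tend to $0$ or $\infty$. So all branches tend to $1$, except at most one, $u_*$, which tends to $e/3$. In particular, $\res_{p_*}\gamma[\ell]$ is a rational combination of the weights.

We call the weights \emph{balanced} if two conditions hold.
\begin{enumerate}
\item[(B1)] At each zero of $V$ with $FK\ne0$, the branches tending to $1$ and to $-1$ have the same total weight.
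\item[(B2)] At each root of $K$ with $UU'\ne0$, the two solutions through $u=0$ have the same weight.
\end{enumerate}
In (B2), the leading terms of \eqref{abel} give $u\simeq\pm c_0y$ with $c_0\ne0$. The uniqueness principle, applied to $u/y$, allows one solution for each sign.

\begin{lemma}\label{L2}
The form $\gamma[\ell]$ is a constant multiple of $\alpha$ if and only if the weights are balanced.
\end{lemma}

\pf Write $\gamma[\ell]=q(\phi)\,d\phi/y$. The rational function $q$ is $O(\phi^{d-2})$ at infinity and has at most simple poles at the roots of $F$. So $q\propto K/F$ exactly when $q$ has no other finite pole and vanishes at the roots of $K$. By (a), the residue at a zero of $V$ with $FK\ne0$ vanishes exactly when (B1) holds.

Take a root of $K$ with $V\ne0$. There $\beta=O(y)\,dy$, so branches not tending to $0$ contribute $O(y)\,dy$. The others contribute $-\ell_i(\alpha+d\chi_i)$. If $U'\ne0$, this shows that $q$ vanishes exactly when (B2) holds. If $U'=0$, then $\beta=O(y^3)\,dy$ and \eqref{abel} forces $u_i=o(y)$, so $q$ vanishes.

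Take a root of $K$ with $V=0$. On a branch tending to $\pm1$, the equation $d\ln h=-2u\alpha$ shows that $h$ has a finite non-zero limit. Hence $1-u_i^2=O(y^2)$. A branch tending to $\infty$ has $1/u_i=O(y^3)$. Thus $\gamma[\ell]=c\,dy/y+O(y)\,dy$, and $c=0$ by parity. Again $q$ vanishes. \epf

\subsection{The integrating factor}

We use the theorem of Singer \cite{Singer} together with Theorem A of Cousin and Pereira \cite{CP}. On a rational surface, a rational one-form with a Liouvillian first integral either has an algebraic integrating factor, or defines the rational pull-back of a Riccati equation with an algebraic solution. If that solution is not rational, it has a conjugate, and the two give an algebraic integrating factor. If it is rational, we send it to infinity. The only other case is therefore
\begin{equation}\label{lin}
\omega\propto dz-\big(f_1(\rho)z+f_0(\rho)\big)\,d\rho,\qquad \rho,z\in\CC(\phi,s),
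\end{equation}
with $f_0,f_1$ rational.

\begin{lemma}\label{L3}
If the model is solvable, there are rational weights with $\gamma[\ell]=\alpha$.
\end{lemma}

\pf In the algebraic case, the geometric mean of the conjugates over $\CC(\phi,s)$ is again an integrating factor. In the case \eqref{lin} we use $\exp(-\int f_1d\rho)$. Either way, $\omega$ has an integrating factor $M$ equal to $e^R$ times a product of powers of rational functions. In the first case $R=0$. In the second, $R=\mathcal R(\rho)$ with $\mathcal R$ rational.

Near a generic point of a non-invariant curve, $M\omega=g(t)\,dt$, where $t$ is a local first integral that varies along the curve. So $M\omega$ is regular and non-zero there. In particular $M$ has a simple zero at $u=\infty$. It follows that $M=\sqrt h\,e^Rf(\phi)\prod\Pi_i^{\ell_i}$, where $d\ln f$ has only simple poles. The form $M\omega$ is closed exactly when $e^{-\tau}M/\sqrt h$ is conserved. By \eqref{Pi}, this means
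\begin{equation}\label{dR}
dR\equiv\gamma_1+\frac{\gamma_0}{u},\qquad\gamma_1=-d\ln f,\qquad\gamma_0=\alpha-\gamma[\ell].
\end{equation}

Suppose $\gamma_0=0$, which holds if $R=0$. Then $\ell$ is balanced. Choose a $\mathbb Q$-linear map $\CC\to\mathbb Q$ fixing $1$ and apply it to the weights. The new weights are balanced and give the same residue at $p_*$. Lemma~\ref{L2} finishes the proof.

Now suppose $\gamma_0\ne0$. We show that $\omega$ also has a rational integrating factor, which returns us to $R=0$. First, $R$ has a pole along $u^2=1$, which is an irreducible curve in the $(\phi,s)$ plane. Otherwise $\gamma_1\pm\gamma_0$ would be exact forms on $C$ with only simple poles, hence zero. So $\rho$ takes the same constant value at $u=\pm1$, and $\deg_u\rho\ge2$. Also $\rho$ and $z$ are independent, since $R$ is not a first integral.

For generic $\phi$, regard $DR=(\gamma_0+u\gamma_1)/\alpha$ as a linear form on the projective $u$-line. It has exactly one zero. A root of multiplicity $m$ of the equation $R=\mathrm{const}$ is a zero of $DR$ of order at least $m-1$. The order is at least $m$ if that root solves $\omega=0$.

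If $\deg\mathcal R\ge2$, then $\mathcal R$ has a critical point $\rho_0$ with finite critical value. The roots of $\rho=\rho_0$ would give at least two zeros of $DR$. So $\deg\mathcal R=1$, and we may take $\rho=R$.

If $\deg_uR=2$, then $R=R_+e^{2\chi}+R_0+R_-e^{-2\chi}$, with coefficients on $C$ and $R_\pm\ne0$. The absence of poles at $u=\pm1$ in \eqref{dR} gives $R_\pm\propto Ue^{\pm2\psi}$. Then $\gamma_0=-2\beta(R_+-R_-)$ has a pole of order $e+4$ at $p_*$, which is impossible.

So $\deg_u\rho\ge3$. Every finite level $\rho=\rho_0$ then has a simple root that does not solve $\omega=0$, since otherwise $DR$ would have at least $3/2$ zeros. The orbits crossing this root give infinitely many solutions $z(\rho)$ of \eqref{lin} that are meromorphic at $\rho_0$. By linearity, all solutions are meromorphic on $\CC$. Hence $\exp(-\int f_1d\rho)=e^\rho g(\rho)$ with $g$ rational, and $e^\rho gf_0$ has no residues. Integration by parts shows that it has a primitive equal to $e^\rho$ times a rational function. This gives a rational solution $z_0(\rho)$. The form $d\ln(z-z_0)-f_1d\rho$ is closed, rational and proportional to $\omega$. \epf

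Call an integrating factor \emph{admissible} if some positive integer power of it lies in $\CC(\phi,s)$. Put $\theta_i=1+\ell_i$. By the proof above, a solvable model has an admissible factor, and each one is a constant multiple of
\begin{equation}\label{M}
M=\sqrt h\prod_i\Pi_i^{\theta_i-1}=\hat f(\phi)\,(1-u^2)^{\theta_0}\prod_i(u-u_i)^{\theta_i-1},\qquad\gamma[\theta-1]=\alpha ,
\end{equation}
with rational exponents. From now on $i$ runs over the \emph{listed} branches, those with $\theta_i\ne1$. The degree of $M$ in $u$ and the residue of $\gamma[\theta-1]$ at $p_*$ give
\begin{equation}\label{sum}
\sum_i(1-\theta_i)=1+2\theta_0,\qquad
\theta_*=\begin{cases}4\theta_0,&e=2,\\ \theta_0,&e=1.\end{cases}
\end{equation}
Here $\theta_*=1$ if $u_*$ is absent or not listed. We also record
\begin{equation}\label{dM}
d\ln M\equiv\frac{1-u^2}{u}\,\alpha,\qquad d\ln(1\mp u)\equiv(u\pm1)\Big(\alpha+\frac\beta u\Big).
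\end{equation}

\subsection{The local obstructions}

Consider three situations.
\begin{enumerate}
\item[(A)] $V$ has a multiple zero with $F\ne0$, or $V$ vanishes at a root of $K$.
\item[(B)] At a root $\phi_K$ of $K$, $V\ne0$ and $U-U(\phi_K)$ has order $l=1$ or $2$ in $\phi-\phi_K$.
\item[(C)] There is an underdamped de Sitter vacuum.
\end{enumerate}

\begin{lemma}\label{L4}
Let the model be solvable. In each situation there is a branch $u_1$ whose exponent $\theta_1$ is the same in all admissible factors. In (A) and (B), $\theta_1<0$. In (C), $\theta_1=0$ and $M\omega$ has two residues with non-real ratio. There is no non-constant algebraic first integral.
\end{lemma}

\pf In (A), choose a local parameter with $U=x^m$. Then $\alpha$ has order $r-1$, where either $r=1$ and $m\ge2$, or $r=3$ and $m$ is even. So $r/m$ is not an integer. Put $h=z^m$ and $v=u$, so that $x=z(1-v^2)^{1/m}$.

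In (B), choose $x$ with $\ln[U/U(\phi_K)]=x^{2l}$. Put $\ln[h/U(\phi_K)]=z^{2l}$ and $x=zv$, so that $u=z^l\sqrt{1-v^{2l}}\,(1+O(z))$.

In both cases, substitution in $\omega=\frac12d\ln h+u\,d\psi$ gives
\begin{equation}
M\omega=z^k\big(N_0(v)+N_1(v)z+\cdots\big)\left[\frac{dz}z+z^n\big(g(v)+O(z)\big)\,dv\right],
\end{equation}
with algebraic coefficients and $N_0\ne0$, where
\[
\text{(A)}\quad n=r,\quad g\propto v\frac{d}{dv}(1-v^2)^{r/m};\qquad\qquad
\text{(B)}\quad n=3-l,\quad g\propto v^2\sqrt{1-v^{2l}} .
\]
Closedness requires $N_0'=0$ and $N_n'=(k+n)N_0\,g$. But $g\,dv$ has a non-zero period. Take a figure-eight around $v=\pm1$ in (A), and a loop around $[-1,1]$ in (B). Each gives a non-zero multiple of $\int_{-1}^1g\,dv$, whose integrand has fixed sign up to a constant factor. So $g$ has no algebraic primitive, and $k=-n$.

In (A) we get $M\simeq\mathrm{const}\cdot x^{-r}(1-u^2)^{r/m}$ at fixed $u$. Since $M$ has degree $-1$ in $u$, a listed branch tends to $\infty$. It is unique by (a), and $\theta_1=-2r/m$.

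In (B) put $u=x^lw$. At fixed $w$, the leading term of $M$ is a power of $x$ times $(1+w^2)^{-1-n/(2l)}$. Since $x\,dw/dx=-l(w+1/w)+O(x)$, only one solution tends to $w=i$. It is therefore a listed branch, with $\theta_1=-n/(2l)$.

In (C), let $\lambda_{1,2}$ be the roots of $\lambda^2+\lambda+U_{\psi\psi}/(2U)=0$. Their ratio is not real. Put $\psi=0$ at the vacuum. By the uniqueness principle for $u/\psi$, the only possible branches through $u=0$ are $u_{1,2}\simeq\lambda_{1,2}\psi$. Evaluating $\gamma[\theta-1]=\alpha$ there gives $\lambda_2\theta_1+\lambda_1\theta_2=0$, so $\theta_1=\theta_2=0$. Locally $M$ is then a unit divided by $(u-u_1)(u-u_2)$. The residues of $M\omega$ on these two curves have ratio $-\lambda_1/\lambda_2$.

Finally, an algebraic first integral would give a non-constant one $\rho\in\CC(\phi,s)$, by taking symmetric functions. After a M\"obius map, $\rho$ vanishes on $u_1$. Then $\rho M$ is admissible with a different $\theta_1$, a contradiction. \epf

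\subsection{A second closed form}

Fix an admissible $M$. Let $Y\to C\times\mathbb P^1$ be a smooth projective equivariant model of the cyclic cover defined by $M$, and let $N$ be its degree. The form $\Omega=M\omega$ is closed and rational on $Y$. A generator of the covering group multiplies it by a primitive $N$-th root of unity $\zeta$. Let $\sum r_EE$ be its residue divisor, which is homologous to zero.

We use two classical facts. First, a closed meromorphic one-form is locally $\sum r_E\,d\ln f_E$ plus the differential of a meromorphic function. So the residues of its restriction to a non-polar curve are integer combinations of the $r_E$. Second, by the theorem of Weil and Kodaira (see \cite{Fang}), every complex divisor homologous to zero is the residue divisor of a closed logarithmic form. For a real divisor this form is unique if its periods are required to be imaginary. We extend this normalization $\CC$-linearly.

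Define a \emph{companion} $\Omega'\ne0$ of $\Omega$ as follows.
\begin{itemize}
\item If some $r_E\ne0$, choose an automorphism $\sigma$ of $\CC$. Let $\Omega'$ be the normalized logarithmic form with residues $\sigma(r_E)$. It exists because being homologous to zero is a $\mathbb Q$-linear condition.
\item If all $r_E=0$ and there is no algebraic first integral, then $\Omega$ has a non-zero class in $H^1(Y,\CC)$. Write it as $[\Omega_1]+[\overline{\Omega_2}]$ with $\Omega_1,\Omega_2$ holomorphic. Let $\Omega'$ be a non-zero one of these.
\end{itemize}
By uniqueness, the generator multiplies $\Omega'$ by $\zeta^j$ with $j$ prime to $N$. We have $j=\pm1$ in the second case, and also when $\sigma$ is the identity or complex conjugation.

The companion restricts to zero on every invariant curve that is not a pole of $\Omega$. To see this, note that $\Omega$ restricts to zero on the normalization of such a curve. In the first case, the normalized forms with residues $\mathrm{Re}\,\sigma(r_E)$ and $\mathrm{Im}\,\sigma(r_E)$ therefore restrict without residues. They become holomorphic forms with imaginary periods, so they vanish. In the second case, restriction respects the Hodge decomposition.

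For rational $\theta$ define
\begin{equation}
\varepsilon(\theta)=\begin{cases}\text{fractional part of }j\theta,&\theta\notin\mathbb Z,\\ 1,&\theta=1,2,\dots,\\ 0,&\theta=0,-1,\dots,\end{cases}
\end{equation}
and put $\varepsilon_0=\varepsilon(\theta_0)$, $\varepsilon_i=\varepsilon(\theta_i)$.

\begin{lemma}\label{L5}
If $c:=\Omega'(D)$ is not identically zero, then $\theta_0\ne0$ and $2\varepsilon_0+\sum_i\varepsilon_i=1$.
\end{lemma}

\pf The function $c$ is $M^j$ times a rational function on $C\times\mathbb P^1$. Consider its orders in $u$ for generic $\phi$. At $u_i$ or $\pm1$, with exponent $\theta$, the order is congruent to $j\theta$ modulo $1$. It is non-negative, because $\Omega'$ is logarithmic and $D$ lifts to a holomorphic field tangent to the curves above. It is positive if $\theta>0$, by the restriction property. So it is at least $\varepsilon(\theta)$.

At other finite $u$ the order is non-negative, and at $u=\infty$ it is at least $-1$. The orders add up to zero, so $T:=2\varepsilon_0+\sum\varepsilon_i\le1$. By \eqref{sum}, $T$ is an integer. Note also that if $\theta_0=0$, then \eqref{dM} shows that $M$ is a non-zero constant on $u=1$ and on $u=-1$.

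Suppose $T=0$. All exponents are then non-positive integers. By \eqref{sum}, $\theta_0=0$ and $M=\hat f/(u-u_i)$ for a single branch. Constancy of $M$ on $u=\pm1$ makes this branch constant, which is impossible. Hence $T=1$.

Suppose $\theta_0=0$. Since $M$ is constant on $u=\pm1$, curves $L_\pm\subset Y$ above them are birational to $C$. The form $\Omega$ has a simple pole on $L_\pm$, with residue $r_\pm\ne0$. By \eqref{dM}, $\Omega-r_\pm d\ln(1\mp u)$ restricts to $-2r_\pm(\beta\pm\alpha)$ on $L_\pm$. The logarithmic form $\Omega'-\sigma(r_\pm)\,d\ln(1\mp u)$ restricts with only simple poles, and its residues are the images of those under $\sigma$. Thus $c\,\alpha/u$ has only simple poles on $L_\pm$, with
\begin{equation}\label{resc}
\res\,(c\,\alpha/u)\big|_{L_\pm}=\pm2\,\sigma(r_\pm)\,\big[\res\alpha-\sigma(\res\alpha)\big].
\end{equation}

This vanishes at all finite points. A form on $C$ whose only poles are simple poles at infinity is odd, because its even part descends to the $\phi$-line with at most one simple pole. Therefore $c|_{L_+}/c|_{L_-}$ is a rational function of $\phi$ alone.

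On the other hand, $T=1$ gives $c\propto\prod(u-u_i)^{\varepsilon_i}$ as a function of $u$. The ratio is then a constant times $\prod[(1-u_i)/(1+u_i)]^{\varepsilon_i}$. By \eqref{sum}, $\theta_*=0$, so every branch with $\varepsilon_i>0$ tends to $1$ at $p_*$. At the other point over the same root of $F$, they all tend to $-1$. The ratio has a zero and a pole at the same value of $\phi$, a contradiction. \epf

\subsection{Proof of Theorem \ref{T1}}

Let the model be solvable, and let (A), (B) or (C) hold. In (A) and (B) take $\sigma$ to be the identity. Then $\Omega$ has a multiple pole above $u_1$, while $\Omega'$ does not. In (C) take complex conjugation, which changes a ratio of residues. In all cases $j=\pm1$ and $\Omega'$ is not a constant multiple of $\Omega$. If $c$ vanished identically, $\Omega'/\Omega$ would be an algebraic first integral, contrary to Lemma~\ref{L4}. So Lemma~\ref{L5} applies.

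\emph{The weights $\varepsilon_i$ are balanced.} The weights $\theta_i-1$ are balanced by Lemma~\ref{L2}. Condition (B2) is inherited, since $\varepsilon_i$ depends only on $\theta_i$. For (B1), let $t$ be the common sum of $\theta_i-1$ over the branches tending to $1$ or to $-1$. The two corresponding sums of $\varepsilon_i$ are congruent modulo $1$ and lie in $[0,1]$.

Suppose one is $1$ and the other is $0$. The latter forces $t\le0$. The former forces $\varepsilon_0=0$, so $\theta_0\le-1$. By \eqref{sum}, there is then a branch tending to $\infty$ with $\theta-1=-1-2\theta_0-2t\ge1$. It has $\varepsilon>0$, contradicting Lemma~\ref{L5}. So (B1) holds.

\emph{The two systems of weights are proportional.} By Lemma~\ref{L2}, $\gamma[\varepsilon]=-b\alpha$, and $b$ is rational by the residue at $p_*$. By \eqref{Pi}, $\prod\Pi_i^{\varepsilon_i+b(\theta_i-1)}$ is an algebraic first integral. It must be constant. Together with \eqref{sum} and Lemma~\ref{L5}, this gives
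\begin{equation}\label{prop}
\varepsilon_i=b\,(1-\theta_i),\qquad1-2\varepsilon_0=b\,(1+2\theta_0).
\end{equation}

\emph{The exponents are fixed.} Since $\theta_1\le0$, we have $b\ge0$. Every listed $\theta_i$ is then less than $1$; for $b=0$ they are all non-positive integers. By \eqref{sum}, $-2\theta_0\le\theta_1\le0$. Since $\theta_0\ne0$, we get $\theta_0>0$ and $0<\theta_*\le1$.

If $b=0$, then $\theta_*=1$, so $\theta_0$ is $1/4$ or $1$. This contradicts $\varepsilon_0=1/2$. Hence $b>0$, $\varepsilon_0<1/2$ and $\varepsilon_1>0$. The last inequality excludes (C), where $\theta_1=0$. This proves (ii).

If $e=2$, then $\theta_0\le1/4$. If $e=1$, then $\theta_*=\theta_0<1$ is listed, so $\varepsilon_0=b(1-\theta_0)$. Now \eqref{prop} gives $b=1/3$, and $\varepsilon_0\in\{\theta_0,1-\theta_0\}$ gives $\theta_0=1/4$. In both cases $0<\theta_0\le1/4$, so $\varepsilon_0<1/2$ forces $j=1$. Equation~\eqref{prop} becomes
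\[
\frac{1+\theta_1}{1-\theta_1}=b=\frac{1-2\theta_0}{1+2\theta_0},
\]
so $\theta_1=-2\theta_0$. By \eqref{sum}, $u_1$ is the only listed branch. Since $\theta_*>0$, we must have $\theta_*=1$. Therefore $e=2$, $\theta_0=1/4$ and $\theta_1=-1/2$.

\emph{The potential is fixed.} The identity $\gamma[\theta-1]=\alpha$ now reads $\beta=-\frac23u_1\alpha$. Then $d\chi_1=-\alpha/3$, so for some complex $\psi_0$,
\begin{equation}\label{sinh}
u_1=-\coth\frac{\psi-\psi_0}3,\qquad U=4\lambda\sinh^4\frac{\psi-\psi_0}3 .
\end{equation}
As $u_1$ is the only listed branch, $u_1/y\in\CC(\phi)$. So
\begin{equation}\label{W}
W:=\frac{2F}{u_1^2-1}=2F\sinh^2\frac{\psi-\psi_0}3
\end{equation}
is rational. It is a polynomial because $V=\lambda W^2$. Differentiating \eqref{W} gives \eqref{pell}. A Minkowski vacuum is an instance of (A), so this proves the necessity in (iii).

Suppose (i) fails. Since $FV'-2F'V=F^3U'$, some root of $K$ is in situation (A) or (B), and \eqref{sinh} holds. At that root $U$ is even in $y$, while $\psi-\psi(\phi_K)$ is odd and of order three. As $U$ is analytic in $\psi$, we get $U-U(\phi_K)=O(y^6)$. So $U'$ has at least a double zero there after all. This proves (i).

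It remains to prove the sufficiency in (iii). By (H), $W/F$ is not constant, so \eqref{pell} integrates to the last expression in \eqref{W}. Following \cite{BC,KPTVV}, put
\[
A=\bar a\cosh\frac{\psi-\psi_0}3,\qquad B=\bar a\sinh\frac{\psi-\psi_0}3 .
\]
In conformal time $\eta$ the point Lagrangian is
\begin{equation}\label{lag}
\mathcal L=-3A_\eta^2+3B_\eta^2-a^4V,\qquad B^2=a^2W,\qquad A^2=a^2(W+2F).
\end{equation}
For $V=\lambda W^2$ the variable $A$ is cyclic. So $I=A_\eta\propto e^{2\tau/3}$ is conserved, and Lemma~\ref{L1} applies. The vector $X=I\,\partial_\tau$ has Hojman charge $Q=5I/3$. \epf

\section{The quadratic coupling case}\label{quad}

In Planck units, let
\begin{equation}\label{Fq}
F=\tfrac12(1+\xi\phi^2),\qquad\xi\ne0,-\tfrac16,\qquad\kappa=\sqrt{1+\frac1{6\xi}} .
\end{equation}
The excluded values are the minimal and conformal couplings. Put $\sinh\vartheta=\sqrt6\,\xi\kappa\phi$. Then $2K=1+\xi(1+6\xi)\phi^2=\cosh^2\vartheta$ has two distinct roots in $\phi$. Differentiation verifies that
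\begin{equation}\label{Z}
Z:=e^{2\psi/3}=e^{2\kappa\vartheta}\,\frac{\kappa\cosh\vartheta-\sinh\vartheta}{\kappa\cosh\vartheta+\sinh\vartheta}.
\end{equation}
In particular, the residues of $\alpha$ at infinity are $\pm3\kappa$. Define
\begin{equation}
P_\kappa:=\sqrt{2F}\,\sinh\frac\psi3=\cosh\vartheta\,\sinh\kappa\vartheta-\frac1\kappa\sinh\vartheta\,\cosh\kappa\vartheta .
\end{equation}

\begin{theorem}\label{T2}
Let $F$ be given by \eqref{Fq}, and let $V$ be a real polynomial not divisible by $F^2$.
\begin{enumerate}
\item[(i)] If the model is solvable, then $\kappa$ is rational.
\item[(ii)] If the model is solvable, then $\deg V\ge5$.
\item[(iii)] If there is a Minkowski vacuum, the model is solvable if and only if
\begin{equation}\label{series}
\xi=\frac1{6(\kappa^2-1)},\qquad V=\lambda P_\kappa^4,\qquad\kappa=2,3,4,\dots
\end{equation}
\end{enumerate}
\end{theorem}

We prove the three parts in turn.

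\subsection{The irrational case}

Suppose that the model is solvable and $\kappa\notin\mathbb Q$. Near $u=1$, an admissible factor has the form $M\simeq\mu(\phi)(1-u)^{\theta_0}$, with $\mu$ algebraic. By \eqref{dM}, $d\ln\mu=-2\theta_0(\alpha+\beta)$. The residues of the left side are rational, so $\theta_0=0$.

Choose $\sigma$ with $\sigma(\kappa)\ne\kappa$. The derivation of \eqref{resc} used only $\theta_0=0$, and that residue is now non-zero at infinity. So $c$ is not identically zero, which contradicts Lemma~\ref{L5}. This proves (i). It excludes all but countably many $\xi$, including the whole interval $-1/6<\xi<0$.

\subsection{The quartic and Higgs case}

If $\deg V\le4$, then $FV'-2F'V$ is a non-zero polynomial of degree at most four. Theorem~\ref{T1}(i) gives $U'\propto K^2/F^3$. With $t=\sqrt\xi\,\phi$, we have $K\propto\kappa^2(1+t^2)-1$, and
\begin{equation}
\res_{t=i}\frac{[\kappa^2(1+t^2)-1]^2}{(1+t^2)^3}=\frac1{2i}\left[\Big(\kappa^2-\frac12\Big)^2+\frac18\right].
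\end{equation}
This is non-zero because $\kappa^2$ is real. The derivative of a rational function has no residues, so (ii) follows.

The only potentials of degree at most four outside the hypotheses are $V\propto F^2$. They describe a massless field with a cosmological constant, and are solvable. Thus Higgs inflation \cite{BS}, with $V=\lambda(\phi^2-v^2)^2$, is not solvable for any $\xi>0$, $\lambda\ne0$ and real $v$. By Lemma~\ref{L1}, it has no non-trivial closed-form Hojman symmetry and no closed-form conserved quantity of any degree in the momenta.

\subsection{The solvable case}

Let $W$ be given by Theorem~\ref{T1}(iii). By \eqref{W}, $2+2W/F=Z/Z_0+Z_0/Z$ for a constant $Z_0$. This function of $\phi$ is invariant under $\vartheta\to\vartheta+2\pi i$ and $\vartheta\to i\pi-\vartheta$. By \eqref{Z}, these maps send $Z$ to $e^{4\pi i\kappa}Z$ and to $e^{2\pi i\kappa}/Z$. Hence $2\kappa$ is an integer and $Z_0^2=e^{2\pi i\kappa}$.

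If $2\kappa$ is odd, then $Z_0=\pm i$, and $U\propto(Z-Z_0)^4/Z^2$ cannot be real on a real interval. So $\kappa$ is an integer, and $\kappa\ge2$ by \eqref{Fq}. The choice $Z_0=-1$ gives $U\propto\cosh^4(\psi/3)$, which has no real zero. Therefore $Z_0=1$ and $W=P_\kappa^2$.

Conversely, for integer $\kappa\ge2$, $P_\kappa^2$ is a Laurent polynomial in $e^\vartheta$ invariant under $\vartheta\to i\pi-\vartheta$. It is thus a polynomial in $\phi$, of degree $2\kappa+2$, and it satisfies \eqref{pell}. This proves (iii). \epf

The first two members of the series \eqref{series} are
\begin{equation}
\xi=\frac1{18},\quad V\propto\phi^4\Big(1+\frac{4\phi^2}{81}\Big)^4;\qquad\qquad
\xi=\frac1{48},\quad V\propto\phi^4\Big(1+\frac{3\phi^2}{128}\Big)^6 .
\end{equation}
For every member, \eqref{lag} gives $A_{\eta\eta}=0$ and $B_{\eta\eta}=-\frac23\lambda B^3$, with the constraint $3A_\eta^2=3B_\eta^2+\lambda B^4$. For $\lambda>0$ the general non-static solution is
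\begin{equation}
A=\pm\sqrt{\frac\lambda3}\,B_0^2\,(\eta-\eta_0),\qquad
B=B_0\operatorname{cn}\!\left(\sqrt{\frac{2\lambda}3}\,B_0\,(\eta-\eta_1),\frac1{\sqrt2}\right),
\end{equation}
with constants $B_0,\eta_0,\eta_1$. In the region $A>|B|$, the Jordan-frame variables follow from
\begin{equation}
Z(\phi)=\frac{A+B}{A-B},\qquad a^2=\frac{A^2-B^2}{1+\xi\phi^2}.
\end{equation}
The first equation has a unique real solution, since $Z$ increases from $0$ to $\infty$.

The vacuum hypothesis in (iii) cannot be dropped. The Lagrangian \eqref{lag} separates for every $V=\lambda_1W^2+\lambda_2(W+2F)^2$. For $\xi=-2/9$, that is $\kappa=1/2$, Eq.~\eqref{pell} has the solution $W=-\frac12(1+i\sqrt6\,\phi/9)^3$, with $W+2F=-\overline W$ for real $\phi$. So the real potentials $V=\mathrm{Re}\,[\lambda(1+i\sqrt6\,\phi/9)^6]$ are solvable for all complex $\lambda$. For imaginary $\lambda$ they have degree five, so the bound in (ii) is sharp.

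\section{Conclusion}\label{concl}

When imposed on the full Friedmann system, a closed-form Hojman symmetry does select the coupling and the potential. Under (H), it requires $K^2$ to divide $FV'-2F'V$, and it forbids underdamped de Sitter vacua. With a Minkowski vacuum it is equivalent to the polynomial identity \eqref{pell}. For the quadratic coupling \eqref{Fq}, the outcome is the discrete series \eqref{series}, in which the field is massless at the vacuum. Higgs inflation is excluded.

Several cases are not settled here. Hypothesis (H) leaves out minimal, linear, conformal and induced-gravity couplings, the last being those of \cite{PC}. It also leaves out potentials divisible by $F^2$. Without a Minkowski vacuum we have obtained necessary conditions and examples, but no complete list. Spatial curvature and additional matter break the scaling symmetry used in Sec.~\ref{hoj}, and need a different argument.

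\end{document}
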